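# Rigidity sequences beyond abelian groups and single recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackelsberg proved that, in a countable abelian group, every rigidity sequence of an ergodic system is a rigidity sequence of a weakly mixing system. We determine exactly when this holds for an arbitrary locally compact second countable group: the only obstruction is an infinite compactification with spectral gap. In particular, it holds for every countable amenable group, and it holds for a finitely generated subgroup of $GL_d(\mathbb C)$ if and only if that group is virtually solvable. We also construct, in every countably infinite abelian group, a sequence all of whose translates are rigidity sequences and sets of multiple recurrence of all orders. In $\mathbb Z^d$ we obtain polynomial multiple recurrence.

## 1. Introduction

Throughout, $G$ is a locally compact second countable group. A *representation* is a strongly continuous unitary representation on a separable Hilbert space. A representation $\pi$ is *rigid along* $(a_n)$ if $\pi(a_n)\to I$ strongly. It is *weakly mixing* if it has no nonzero finite-dimensional subrepresentation.

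A *system* $T$ is a measure-preserving Borel action of $G$ on a nonatomic standard probability space. Write $\kappa_T$ for its Koopman representation and put $\ker T=\ker\kappa_T$. A sequence is a *rigidity sequence* of $T$ if $\kappa_T$ is rigid along it. The system is *weakly mixing* if $\kappa_T$ is weakly mixing on the space $L^2_0$ of mean-zero functions. It is *free* if almost every stabilizer is trivial.

### Previous results

Adams [Ad], Fayad–Thouvenot [FT] and Badea–Grivaux [BG] showed that $\mathbb Z$ has the following property.

> **(RW)** Every rigidity sequence of an ergodic system is a rigidity sequence of a weakly mixing system.

Ackelsberg [Ac] proved (RW), and its analogue for free systems, for all countable abelian groups. He notes in [Ac, §3.3] that it is unclear how to treat nonabelian groups, and that discreteness cannot simply be dropped. We know of no later extension.

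The other main theorem of [Ac] concerns recurrence. Strengthening a theorem of Forrest [Fo], Griesmer [Gr1] constructed a sequence in $\mathbb Z$ every translate of which is both a set of recurrence and a rigidity sequence of a weakly mixing system. Ackelsberg extended this to countably infinite abelian groups. He conjectured that the systems can be taken free if one translates only by a suitable finite-index subgroup. The strongest result we know is that of Griesmer [Gr2], who proved this conjecture and found the sequence inside any prescribed set whose translates are all sets of recurrence. All these results concern single recurrence. Griesmer does not determine the groups in which freeness is possible for all translates.

### Rigidity and weak mixing

A *compactification* of $G$ is a continuous homomorphism $\rho:G\to K$, not necessarily injective, with dense image in a compact metrizable group. Let $\lambda$ be the representation of $G$ on $L^2(K)$ by left translation, and let $\lambda_0$ be its restriction to $L^2_0(K)$. The compactification has *spectral gap* if $\lambda_0$ has no almost invariant vectors. That is, there are a compact $Q\subset G$ and $c>0$ such that
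$$\max_{g\in Q}\|\lambda(g)f-f\|\ge c\|f\|\qquad(f\in L^2_0(K)).$$

A system $T$ has *discrete spectrum* if $\kappa_T$ is a direct sum of finite-dimensional representations. The strong closure $K_T$ of $\kappa_T(G)$ is then a compactification of $G$. Call $T$ **exceptional** if it has discrete spectrum and $G\to K_T$ has spectral gap.

**Theorem A.** *Let $T$ be a $G$-system.*

1. *If $T$ is not exceptional, then every rigidity sequence of $T$ is a rigidity sequence of a weakly mixing system. If $\ker T$ is trivial, this system can be taken free.*
2. *If $T$ is exceptional, then it has a rigidity sequence $(a_n)$ such that a representation of $G$ is rigid along $(a_n)$ if and only if it factors continuously through $K_T$. In particular, no weakly mixing system is rigid along $(a_n)$. If $G$ is noncompact, one can take $a_n\to\infty$.*

**Corollary B.**

1. *$G$ has* (RW) *if and only if it has no infinite compactification with spectral gap.*
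2. *If $G$ is amenable, then $T$ is exceptional if and only if $G/\ker T$ is compact. Hence every countable amenable group satisfies* (RW) *and its analogue for free systems.*
3. *A finitely generated subgroup of $GL_d(\mathbb C)$, with the discrete topology, has* (RW) *if and only if it is virtually solvable.*

For example, (RW) fails for nonabelian free groups and for $SL_d(\mathbb Z)$ with $d\ge2$. Among ergodic flows, the exceptional ones are exactly the periodic flows.

### Rigidity and multiple recurrence

Let $\Gamma$ be a countably infinite abelian group. A *pattern* is a tuple $\mathbf p=(p_1,\dots,p_k)$ of maps from $\Gamma$ to a countable abelian group $W$, with $p_i(0)=0$. Given a probability-preserving action $T$ of $W$ and a set $A$ with $\mu(A)>0$, define the *return set*
$$E(T,A)=\Big\{g\in\Gamma:\ \mu\big(A\cap T_{p_1(g)}^{-1}A\cap\dots\cap T_{p_k(g)}^{-1}A\big)>0\Big\}.$$
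A set $R\subset\Gamma$ is *$\mathbf p$-recurrent* if $R\setminus\{0\}$ meets every return set. We call the following countably many patterns *standard*.

* **Progressions.** Here $W=\Gamma$ and $p_i(g)=ig$. This gives the usual notion of $k$-recurrence.
* **Commuting actions.** Here $W=\Gamma^k$ and $p_i$ is the $i$th coordinate embedding.
* **Polynomials**, when $\Gamma=\mathbb Z^d$. Fix $D\ge1$. The group $W$ is free abelian on symbols $e_{i,\beta}$, where $i\le k$ and $\beta$ is a multi-index with $1\le|\beta|\le D$. Put $p_i(n)=\sum_\beta\binom n\beta e_{i,\beta}$.

The last family covers all expressions $\prod_jT_j^{q_{ij}(n)}$ with commuting invertible $T_j$ and integer-valued polynomials $q_{ij}$ vanishing at $0$.

Fix any nonempty collection $\mathfrak P$ of standard patterns, for instance all of them. Call a set *$\mathfrak P$-recurrent* if it is $\mathbf p$-recurrent for every $\mathbf p\in\mathfrak P$. Recall that an infinite set $\{r_n\}$ is a set of *strong recurrence* if $\limsup_n\mu(A\cap T_{r_n}^{-1}A)>0$ for every $\Gamma$-system and every $A$ with $\mu(A)>0$.

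The integers $c$ for which $c\Gamma$ is finite form an ideal $m\mathbb Z$ with $m\ge0$. Put
$$\Gamma^\circ=\{g\in\Gamma: mg=0\}.$$
This subgroup has finite index, since $\Gamma/\Gamma^\circ\cong m\Gamma$. It equals $\Gamma$ when $\Gamma$ has infinite exponent.

**Theorem C.** *Let $S\subset\Gamma$.*

1. *Suppose $S-t$ is $\mathfrak P$-recurrent for all $t\in\Gamma$, as is the case for $S=\Gamma$. Then there are distinct $r_n\in S$ such that, for every $t\in\Gamma$, the set $\{r_n-t\}$ is $\mathfrak P$-recurrent and $(r_n-t)$ is a rigidity sequence of a weakly mixing system. Moreover, no translate of $\{r_n\}$ is a set of strong recurrence.*
2. *Suppose $S-t$ is $\mathfrak P$-recurrent for all $t\in\Gamma^\circ$. Then there are distinct $r_n\in S$ such that, for every $t\in\Gamma^\circ$, the set $\{r_n-t\}$ is $\mathfrak P$-recurrent and $(r_n-t)$ is a rigidity sequence of a free weakly mixing system.*
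3. *The subgroup $\Gamma^\circ$ is optimal. For any sequence $(r_n)$, the elements $t$ for which $(r_n-t)$ is a rigidity sequence of a free system lie in one coset of $\Gamma^\circ$.*

To our knowledge, part 1 is new even for $2$-recurrence in $\mathbb Z$. Parts 2 and 3 show that freeness for all translates is possible exactly when each subgroup $c\Gamma$ is trivial or infinite.

## 2. Constructing weakly mixing systems

Fix compact sets $Q_1\subset Q_2\subset\cdots$ in $G$, containing $e$, such that every compact set lies in some $Q_k$.

Rigidity along a given sequence passes to subrepresentations, conjugates, direct sums and tensor products. Weak mixing passes to subrepresentations, conjugates, direct sums, and tensor products with arbitrary representations.

**Lemma 1.** *Let $\pi$ be a nonzero weakly mixing representation that is rigid along $(a_n)$. Then there is a weakly mixing system with kernel $\ker\pi$ that is rigid along $(a_n)$. It can be taken free if $\pi$ is faithful.*

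*Proof.* Apply the Gaussian construction [BHV, Appendix A.7] to $\pi$, viewed as an orthogonal representation. The Koopman representation of the resulting system on $L^2_0$ is $\bigoplus_{j\ge1}\operatorname{Sym}^j(\pi\oplus\bar\pi)$. This proves the first assertion.

For freeness, realize this system as a continuous action on a compact metric space $Y$ [Zi, Theorem 2.1.19]. We may assume that the measure has full support. The diagonal action on $Y^{\mathbb N}$ is still weakly mixing and rigid along $(a_n)$. The coordinates of almost every point of $Y^{\mathbb N}$ are dense in $Y$, so its stabilizer acts trivially on $Y$. ∎

The next proof adapts the construction of unbounded cocycles by Akemann–Walter [AW], and its use by Bekka–Valette [BV] to produce weak mixing. The new point is to keep the cocycle small along $(a_n)$.

**Proposition 2.** *Let $\pi$ be rigid along $(a_n)$. Suppose $\pi$ has almost invariant vectors but no nonzero invariant vector. Then some nonzero weakly mixing representation is rigid along $(a_n)$.*

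*Proof.* Put $N_1=0$. Given $N_k$, choose a unit vector $\xi_k$ such that
$$\psi_k(g):=\|\pi(g)\xi_k-\xi_k\|^2\le2^{-k}\qquad\text{for }g\in Q_k\cup\{a_n:n\le N_k\}.$$
By rigidity, choose $N_{k+1}>N_k$ such that $\psi_k(a_n)\le2^{-k}$ for all $n>N_{k+1}$.

Let $\Pi=\bigoplus_{k\ge1}\pi$ and define
$$b(g)=\big(k^{-1/2}(\pi(g)\xi_k-\xi_k)\big)_{k\ge1}.$$
The series $\|b(g)\|^2=\sum_k\psi_k(g)/k$ converges locally uniformly. So $b$ is continuous, and it satisfies $b(gh)=b(g)+\Pi(g)b(h)$.

*We have $b(a_n)\to0$.* If $N_j<n\le N_{j+1}$, then $\psi_k(a_n)\le2^{-k}$ for every $k\ne j$. Hence
$$\|b(a_n)\|^2\le\frac4j+\sum_k\min\{2^{-k},\psi_k(a_n)\}.$$
Both terms tend to $0$ as $n\to\infty$, the second by dominated convergence.

*The cocycle $b$ is unbounded.* Let $v=(k^{-1/2}\xi_k)_{k\le N}$, padded with zeros. The point of least norm in the closed convex hull of $\Pi(G)v$ is invariant, so it is $0$. Therefore
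$$\sup_g\|b(g)\|^2\ge\sup_g\|\Pi(g)v-v\|^2\ge\|v\|^2=\sum_{k\le N}\frac1k .$$

Since $\|b(h^{-1}g)\|=\|b(g)-b(h)\|$, Schoenberg's theorem shows that $e^{-\|b(g)\|^2}$ is positive definite. Let $\sigma$ be a representation with cyclic vector $\zeta$ such that $\langle\sigma(g)\zeta,\zeta\rangle=e^{-\|b(g)\|^2}$.

Choose $g_i$ with $\|b(g_i)\|\to\infty$. The function $\|b\|$ is symmetric and subadditive, so $\|b(h'g_ih)\|\to\infty$ for all $h,h'$. Thus $\sigma(g_i)\to0$ weakly, and $\sigma$ is weakly mixing.

Finally, $\Pi$ is rigid along $(a_n)$, so for every $h\in G$,
$$\|b(h^{-1}a_nh)\|\le\|b(a_n)\|+\|\Pi(a_n)b(h)-b(h)\|\longrightarrow0.$$
Hence $\sigma(a_n)\sigma(h)\zeta\to\sigma(h)\zeta$. Since $\zeta$ is cyclic, $\sigma$ is rigid along $(a_n)$. ∎

**Proof of Theorem A(1).** Let $(a_n)$ be a rigidity sequence of $T$. We first find a nonzero weakly mixing representation $\sigma$ that is rigid along $(a_n)$.

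If $T$ does not have discrete spectrum, restrict $\kappa_T$ to the orthogonal complement of all its finite-dimensional subrepresentations. Otherwise $G\to K_T$ has no spectral gap, and we apply Proposition 2 to $\lambda_0$. This representation has no nonzero invariant vector because the image of $G$ is dense. It is rigid because the image of $a_n$ tends to the identity in $K_T$.

Now $\sigma\otimes\kappa_T$ is weakly mixing and rigid along $(a_n)$. It contains $\sigma$, because $\kappa_T$ fixes the constants. Its kernel is therefore $\ker\sigma\cap\ker T$. Apply Lemma 1. ∎

## 3. Compactifications with spectral gap

Let $\rho:G\to K$ be a compactification. Fix a compatible bi-invariant metric $d$ on $K$, and write $|x|=d(x,e)$. Let $h_k$ be the indicator of $\{|x|\le1/k\}$, normalized so that $\int_Kh_k=1$. For a finite signed measure $\theta$ on $G$, write $\pi(\theta)=\int\pi(g)\,d\theta(g)$.

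We start with a standard reformulation of spectral gap.

**Lemma 3.** *If $\rho$ has spectral gap, then $\|\lambda_0(\nu)\|<1$ for some compactly supported probability measure $\nu$ on $G$.*

*Proof.* Let $Q$ witness the gap, and let $V$ be a compact neighbourhood of $e$. Let $\nu$ be normalized left Haar measure on $V\cup QV$.

If $\|\lambda_0(\nu)\|=1$, there are unit vectors $\xi_i,\eta_i\in L^2_0(K)$ with $\langle\lambda(\nu)\xi_i,\eta_i\rangle\to1$. Then $\int\|\lambda(g)\xi_i-\eta_i\|\,d\nu(g)\to0$. Let $\zeta_i$ be the average of $\lambda(g)\xi_i$ over $V$. Since $\lambda(q)\zeta_i$ is the average over $qV$, we get $\|\lambda(q)\zeta_i-\eta_i\|\to0$ uniformly for $q\in Q\cup\{e\}$. This contradicts the gap. ∎

Theorem A(2) is the case $K=K_T$ of the following proposition.

**Proposition 4.** *If $\rho$ has spectral gap, there is a sequence $(a_n)$ with $\rho(a_n)\to e$ such that every representation rigid along $(a_n)$ factors continuously through $K$. If $G$ is noncompact, one can take $a_n\to\infty$.*

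*Proof.* **Step 1: the sequence.** Take $\nu$ from Lemma 3 and put $r=\|\lambda_0(\nu)\|<1$. Choose integers $m_k\ge1$ with
$$r^{m_k}\|h_k\|_2^2\le\tfrac14.\tag{1}$$
By density and compactness, there is a Borel map $s_k:K\to G$ with finite range $\Sigma_k$ such that $d(\rho(s_k(x)),x)\le1/k$ for all $x$. Define the compact set
$$F_k=\big\{g\in\Sigma_k^{-1}\Sigma_kQ_k\ \cup\ \operatorname{supp}\nu^{*m_k}:\ |\rho(g)|\le2/k\big\}.$$
Let $(V_k)$ be a decreasing neighbourhood base at $e\in G$, and choose finite sets $F_k'\subset F_k$ with $F_k\subset F_k'V_k$. Let $(a_n)$ list $F_1',F_2',\dots$ in turn. Then $\rho(a_n)\to e$.

Let $\pi$ be a representation on $\mathcal H\ne0$ that is rigid along $(a_n)$. Fix a unit vector $\xi$ and put $\phi(g)=\langle\pi(g)\xi,\xi\rangle$. Rigidity and continuity of $\pi$ give
$$\varepsilon_k:=\sup_{g\in F_k}\|\pi(g)\xi-\xi\|\longrightarrow0.\tag{2}$$

**Step 2: approximating $\phi$ by coefficients of $K$.** Define a unit vector $\Xi_k\in L^2(K,\mathcal H)$ by $\Xi_k(x)=\pi(s_k(x))\xi$. Put
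$$\phi_k(g)=\int_K\langle\Xi_k(x\rho(g)),\Xi_k(x)\rangle\,dx .$$
This is a diagonal matrix coefficient of right translation on $L^2(K,\mathcal H)$, which factors through $K$.

For $g\in Q_k$ and $x\in K$, the element $s_k(x\rho(g))^{-1}s_k(x)g$ lies in $F_k$, by bi-invariance of $d$. Hence
$$\|\Xi_k(x\rho(g))-\pi(s_k(x)g)\xi\|\le\varepsilon_k.$$
Also $\langle\pi(s_k(x)g)\xi,\Xi_k(x)\rangle=\phi(g)$. Thus $|\phi_k-\phi|\le\varepsilon_k$ on $Q_k$, and $\phi_k\to\phi$ locally uniformly.

Put $\sigma=\pi\otimes\lambda$. We claim that, for every $h\in L^2(K)$ and every compactly supported finite signed measure $\theta$,
$$\|\sigma(\theta)(\xi\otimes h)\|\le\|\lambda(\theta)\|\,\|h\|_2.\tag{3}$$
The square of the left side is
$$\iint\phi(g'^{-1}g)\,\langle\lambda(g'^{-1}g)h,h\rangle\,d\theta(g)\,d\theta(g').$$
With $\phi_k$ in place of $\phi$, this integral equals $\|\tau(\theta)(\Xi_k\otimes h)\|^2$ for a representation $\tau$ that factors continuously through $K$. By the Peter–Weyl theorem, $\tau$ is contained in a multiple of $\lambda$, so $\|\tau(\theta)\|\le\|\lambda(\theta)\|$. Letting $k\to\infty$ proves (3).

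**Step 3: a nonzero invariant vector for $\sigma$.** By (2), fix $k$ with $\varepsilon_k\le1/2$. Put $\eta=\xi\otimes h_k$ and $\eta_j=\sigma(\nu)^j\eta$.

Let $g\in G$ and $\theta=\nu^{*j}-\delta_g*\nu^{*l}$. The operator $\lambda(\theta)$ kills the constants, so its norm is at most $r^j+r^l$. By (3),
$$\|\eta_j-\sigma(g)\eta_l\|\le(r^j+r^l)\|h_k\|_2.$$
It follows that $\eta_j$ converges to a $\sigma$-invariant vector $\eta_\infty$, and that $\|\eta_j-\eta_\infty\|\le r^j\|h_k\|_2$. By (1),
$$|\langle\eta_{m_k}-\eta_\infty,\eta\rangle|\le\tfrac14.$$

The function $c(g)=\langle\lambda(g)h_k,h_k\rangle$ is nonnegative and vanishes unless $|\rho(g)|\le2/k$. So every point of $\operatorname{supp}\nu^{*m_k}$ at which $c\neq0$ lies in $F_k$, where $\operatorname{Re}\phi\ge1/2$. Using (1) again,
$$\operatorname{Re}\langle\eta_{m_k},\eta\rangle=\int c\,\operatorname{Re}\phi\ d\nu^{*m_k}\ge\tfrac12\langle\lambda(\nu)^{m_k}h_k,h_k\rangle\ge\tfrac12\big(1-\tfrac14\big)=\tfrac38.$$
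Therefore $\eta_\infty\ne0$.

**Step 4: conclusion.** View $\eta_\infty$ as an element of $L^2(K,\mathcal H)$. Invariance shows that $f\mapsto\int_Kf\,\eta_\infty$ is a nonzero intertwiner from $\lambda$ to $\pi$. It is nonzero on some finite-dimensional irreducible $K$-subspace. That subspace is $G$-irreducible by density, so the intertwiner is a multiple of an isometry on it.

Thus every nonzero representation rigid along $(a_n)$ has a nonzero subrepresentation that factors continuously through $K$. Take a maximal orthogonal family of such subrepresentations of $\pi$. Its orthogonal complement is rigid along $(a_n)$, hence zero. So $\pi$ factors continuously through $K$.

Finally, suppose $G$ is noncompact. Finitely many translates of $\{g:|\rho(g)|<1/n\}$ cover $G$, so this set is not relatively compact. Choose $b_n$ in it with $b_n,b_na_n\notin Q_n$. The sequence $b_1,b_1a_1,b_2,b_2a_2,\dots$ tends to infinity, and its image tends to $e$ in $K$. Rigidity along it implies rigidity along $(a_n)$. ∎

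## 4. Proof of Corollary B

**(1)** A finite group cannot act ergodically on a nonatomic space. So $K_T$ is infinite for every ergodic exceptional system $T$. Conversely, if $G\to K$ is an infinite compactification, then translation on $K$ is an ergodic system with $K_T\cong K$. Apply Theorem A.

**(2)** Suppose $G/\ker T$ is compact. Then $T$ has discrete spectrum, $K_T\cong G/\ker T$, and some compact subset of $G$ maps onto $K_T$. For $f\in L^2_0(K_T)$, the mean squared distance from $f$ to its translates is $2\|f\|^2$. Hence $T$ is exceptional.

For the converse, by the open mapping theorem it suffices to show that a non-surjective compactification $\rho:G\to K$ of an amenable group has no spectral gap. The image $\rho(G)$ is a proper dense $\sigma$-compact subgroup, so it is Haar null by Steinhaus's theorem.

Let $Q\subset G$ be compact and $\varepsilon>0$. Reiter's condition gives a compactly supported probability measure $\theta$ with $\|\delta_g*\theta-\theta\|<\varepsilon$ for $g\in Q$. The unit vectors $\xi_k=(\lambda(\theta)h_k)^{1/2}$ satisfy
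$$\|\lambda(g)\xi_k-\xi_k\|_2^2\le\|\lambda(\delta_g*\theta-\theta)h_k\|_1<\varepsilon\qquad(g\in Q).$$
They are supported in shrinking neighbourhoods of the compact null set $\rho(\operatorname{supp}\theta)$, so $\int\xi_k\to0$. Subtracting their means shows that there is no spectral gap.

If $G$ is countable and $T$ is an ergodic system, then $G/\ker T$ is infinite and discrete. The last assertion of (2) now follows from Theorem A(1).

**(3)** Virtually solvable groups are amenable. So let $G\le GL_d(\mathbb C)$ be finitely generated and not virtually solvable. We use a standard specialization argument.

By theorems of Platonov and Zassenhaus [We, Chapters 3 and 10], every virtually solvable subgroup of $GL_d(\mathbb C)$ has a solvable normal subgroup whose index and derived length are bounded in terms of $d$. All such subgroups therefore satisfy one nontrivial group law $w=1$. By the Tits alternative, $w$ takes a value $\gamma\ne1$ in $G$.

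The matrix entries of $G$ generate a finitely generated $\mathbb Q$-algebra. By the Nullstellensatz, it has a homomorphism to a number field under which $\gamma$ remains nontrivial. Restricting scalars gives a quotient of $G$ that is linear over $\mathbb Q$ and not virtually solvable. Divide its Zariski closure by the solvable radical. We obtain an infinite quotient $G'\le GL_N(\mathbb Z[1/q_0])$ of $G$, for some $N$ and $q_0$, whose Zariski closure has semisimple identity component.

Salehi Golsefidy and Varjú [SV, Theorem 1] proved the following. If a finitely generated subgroup of $GL_N(\mathbb Z[1/q_0])$ has Zariski closure with perfect identity component, then its Cayley graphs modulo square-free integers coprime to $q_0$, for a fixed finite symmetric generating set, form an expander family.

Let $K$ be the closure of $G'$ in $\prod_{p\nmid q_0}GL_N(\mathbb F_p)$. It is infinite, since $G'$ embeds in it. Functions depending on finitely many coordinates are dense in $L^2(K)$, so the expander property gives spectral gap for $G\to K$. Apply (1). ∎

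## 5. Proof of Theorem C

For a sequence $(g_j)$ in an abelian group and a finite nonempty set $\alpha\subset\mathbb N$, write $g_\alpha=\sum_{j\in\alpha}g_j$. A subset of the group is *IP\** if, for every sequence $(g_j)$, it contains some $g_\alpha$. We use one result on multiple recurrence.

**IP Szemerédi theorem.** *Every return set of a standard pattern is IP\*.*

This is due to Furstenberg and Katznelson [FK] for progressions and commuting actions, and to Bergelson and McCutcheon [BM] for polynomials.

### 5.1. The topology of return sets

Call $E(T,A)$ a *$\delta$-return set* if $\mu(A)\ge\delta>0$.

**Lemma 5.** *Let $\mathbf p$ be a standard pattern. Its return sets form a base of open neighbourhoods of $0$ for a translation-invariant topology $\tau_{\mathbf p}$ on $\Gamma$. Moreover:*

1. *All characters of $\Gamma$ are continuous, and all finite-index subgroups are open.*
2. *Let $H\le\Gamma$ have finite index, and let $R\subset\Gamma$. Then $R-t$ is $\mathbf p$-recurrent for all $t\in H$ if and only if $R\cap H$ is dense in $H$. In that case $R$ is infinite.*
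3. *If $U\subset\Gamma$ meets every $\delta$-return set, then so does some finite subset of $U$.*

*Proof.* Return sets contain $0$, and $E(T\times T',A\times A')=E(T,A)\cap E(T',A')$.

For each $h\in\Gamma$ there is an endomorphism $\theta_h$ of $W$ such that
$$p_i(h+g)-p_i(h)=\theta_h(p_i(g))\qquad\text{for all }i,g.$$
For the two linear families it is the identity. For polynomials, Vandermonde's identity shows that $\theta_h(e_{i,\gamma})=\sum_{\beta\ge\gamma}\binom h{\beta-\gamma}e_{i,\beta}$ works.

If $h\in E(T,A)$, then $A'=A\cap\bigcap_iT_{p_i(h)}^{-1}A$ has positive measure, and
$$h+E(T\circ\theta_h,A')\subset E(T,A).$$
This proves the first assertion.

(1) In each family there is a homomorphism $\iota:W\to\Gamma$ with $\iota\circ p_1=\mathrm{id}$. Given a character $\chi$, let $w\in W$ rotate the unit circle by $\chi(\iota(w))$. The return set of a sufficiently short arc lies in $\{g:|\chi(g)-1|<\varepsilon\}$. So $\chi$ is continuous. A finite-index subgroup is the common kernel of finitely many characters with finite image, so it is open.

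(2) The topology is Hausdorff by (1). Since $\Gamma$ is infinite, it contains a sequence all of whose sums $g_\alpha$ are nonzero. Thus $\{0\}$ is not IP\*, and there are no isolated points. By definition, $R-t$ is $\mathbf p$-recurrent exactly when $t$ is an accumulation point of $R$. Since $H$ is open, the claim follows.

(3) This is a form of Forrest's uniformity of recurrence (see [Ac, §5]). Let $C=\{y\in\{0,1\}^W:y(0)=1\}$. Coding by $x\mapsto(1_A(T_wx))_{w\in W}$ shows that the $\delta$-return sets are exactly the return sets of $C$ for shift-invariant probability measures $\nu$ with $\nu(C)\ge\delta$. These measures form a weak\* compact set. For each $g\in U$, the measures whose return set contains $g$ form an open subset. Take a finite subcover. ∎

### 5.2. The key lemma

The constructions in [Gr1, Ac, Gr2] obtain single recurrence from concentration of measure. We replace that step with a minimization argument. Its idea is to keep the coordinates that are already close to a target and to randomize the others.

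Let $\Lambda$ be a nontrivial closed subgroup of the unit circle. Let $L$ be the group of measurable functions $[0,1]\to\Lambda$, modulo null sets, with the $L^1$ metric.

**Lemma 6.** *Let $H$ be an abelian group, and let $g\mapsto u_g$ be a homomorphism $H\to L$ with dense image. Suppose $E\subset H$ is nonempty and $E-g$ is IP\* in $H$ for every $g\in E$. Then $\{u_g:g\in E\}$ is dense in $L$.*

*Proof.* Fix $f\in L$ and $\varepsilon>0$. Put
$$\varphi(z)=\min\{1,|z-1|/\varepsilon\},\qquad\beta=1-\int_\Lambda\varphi,\qquad\Phi(g)=\int_0^1\varphi(u_g\bar f),$$
where $\Lambda$ carries Haar probability measure. The function $\varphi$ is $1/\varepsilon$-Lipschitz, and $\beta>0$.

Let $\eta>0$. Choose $g\in E$ with $\Phi(g)<\inf_E\Phi+\eta$. Choose a finitely valued $w\in L$ with $\|u_g\bar f-w\|_1<\varepsilon\eta$. Let $B=\{|w-1|\ge\varepsilon\}$, and write $|B|$ for its measure.

Choose $v_1,v_2,\ldots\in L$ as follows. Off $B$ they all equal $1$. On each level set of $w$ of positive measure in $B$, they are independent and Haar distributed with respect to normalized Lebesgue measure. Every nonempty finite product $v_\alpha=\prod_{j\in\alpha}v_j$ is then Haar distributed on each of these level sets. Since $\varphi(w)=1$ on $B$,
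$$\int_0^1\varphi(wv_\alpha)=\int_0^1\varphi(w)-\beta|B|\qquad\text{for every }\alpha.\tag{4}$$

By density, choose $g_j\in H$ with $\sum_j\|u_{g_j}-v_j\|_1<\varepsilon\eta$. Since $E-g$ is IP\*, there is an $\alpha$ with $g+g_\alpha\in E$. We have $\|u_{g+g_\alpha}\bar f-wv_\alpha\|_1<2\varepsilon\eta$. So (4) gives
$$\inf_E\Phi\le\Phi(g+g_\alpha)\le\int_0^1\varphi(w)-\beta|B|+2\eta\le\Phi(g)-\beta|B|+3\eta.$$
Hence $|B|<4\eta/\beta$, and
$$\|u_g-f\|_1\le\varepsilon\eta+\|w-1\|_1\le\varepsilon\eta+\varepsilon+8\eta/\beta.$$
This is less than $2\varepsilon$ when $\eta$ is small. ∎

### 5.3. Construction of the sequence

The category argument below is in the spirit of Kaufman's construction of Kronecker sets. The use of Bohr neighbourhoods to move into the prescribed set $S$ comes from [Gr2]. For $Z\subset\widehat\Gamma$, let $Z^\perp\le\Gamma$ be the common kernel of its elements.

**Proposition 7.** *Let $H\le\Gamma$ have finite index. Let $Z\le\widehat\Gamma$ be a closed subgroup with $\chi(H)\subset\Lambda$ for all $\chi\in Z$. Assume:*

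$(*)$ *If $c\in\mathbb Z$ and $z\mapsto z^c$ is nontrivial on $\Lambda$, then $\{\chi\in Z:\chi^c|_H=1\}$ is not open in $Z$.*

*Suppose $S-t$ is $\mathfrak P$-recurrent for all $t\in H$. Then there are distinct $r_n\in S\cap H$ such that, for every $t\in H$, the set $\{r_n-t\}$ is $\mathfrak P$-recurrent and some nonzero weakly mixing representation of $\Gamma$ with kernel $Z^\perp$ is rigid along $(r_n-t)$.*

*Proof.* Call $(\chi_1,\dots,\chi_d)\in Z^d$ *good* if it maps $H$ densely into $\Lambda^d$. A tuple that is not good satisfies a relation $\prod_i\chi_i^{c_i}|_H=1$ in which some $z\mapsto z^{c_i}$ is nontrivial on $\Lambda$. Each such relation defines a closed subgroup of $Z^d$. By $(*)$ this subgroup is not open, so it is nowhere dense. By Baire's theorem, the good tuples are dense.

Let $\mathcal M$ be the space of measurable maps $x:[0,1]\to Z$, modulo null sets, with the topology of convergence in measure. It is completely metrizable, and the finitely valued maps are dense in it. Partition $[0,1]$ into sets $\Omega_t$ of positive measure, indexed by $t\in H$. For $x\in\mathcal M$ and $g\in\Gamma$, define
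$$u^x_g(\omega)=x(\omega)(g),\qquad f^x=\sum_{t\in H}1_{\Omega_t}u^x_t\in L,\qquad D_x(g)=\|u^x_g-f^x\|_1.$$
For fixed $g$, both $u^x_g\in L^1$ and $D_x(g)$ depend continuously on $x$. We show that each of the following holds for a comeagre set of $x$.

* **(G1)** The set $\{u^x_g:g\in H\}$ is dense in $L$.
* **(G2)** For all $t\in H$ and $g\in\Gamma\setminus Z^\perp$, the function $u_g^x$ is not almost everywhere $1$ on $\Omega_t$.
* **(G3)** For all $\mathbf p\in\mathfrak P$, $s\in H$ and $l\ge1$, there is a finite $F\subset S\cap H$ such that $D_x<1/l$ on $F$, and $F-s$ meets every $(1/l)$-return set of $\mathbf p$.

*(G1).* Fix a finitely valued $f\in L$ and $\varepsilon>0$. The set of $x$ for which $\|u_g^x-f\|_1<\varepsilon$ for some $g\in H$ is open. To see that it is dense, start with a finitely valued $x$. Take a finite partition on whose cells both $x$ and $f$ are constant, and perturb the tuple of values of $x$ on these cells to a good tuple. The perturbed map lies in the set. Now intersect over a countable dense set of such $f$ and over rational $\varepsilon$.

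*(G2).* For fixed $t$ and $g$ the condition is open. It is dense because we can redefine $x$, on a small subset of $\Omega_t$, to be a character $\chi\in Z$ with $\chi(g)\ne1$.

*(G3).* For fixed $\mathbf p,s,l$ the condition is open. To prove density, start with any $x$ satisfying (G1).

For every return set $E$, the set $(s+E)\cap H$ is nonempty and $\tau_{\mathbf p}$-open. By the IP Szemerédi theorem it satisfies the hypothesis of Lemma 6. So it contains an element $g$ with $D_x(g)<1/l$. By Lemma 5(3), there is a finite $F_0\subset H$ such that $D_x<1/l$ on $F_0$, and $F_0-s$ meets every $(1/l)$-return set.

Choose a finitely valued $y$, arbitrarily close to $x$, with $D_y<1/l$ on $F_0$. If its values are $\chi_1,\dots,\chi_d$, then
$$|D_y(g)-D_y(g')|\le\max_i|\chi_i(g)-\chi_i(g')|.$$
So $U=\{g\in H:D_y(g)<1/l\}$ is $\tau_{\mathbf p}$-open, by Lemma 5(1).

For every $(1/l)$-return set $E$, the open set $U\cap(s+E)$ is nonempty, since it meets $F_0$. By Lemma 5(2) it therefore meets $S$. Lemma 5(3), applied to $(U\cap S)-s$, gives the required finite set for $y$. This proves density.

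Now fix $x$ satisfying (G1)–(G3). List the elements of $\mathfrak P\times H$ as $(\mathbf p_l,s_l)_{l\ge1}$, with each occurring infinitely often. Let $F_l$ be the set given by (G3) for $\mathbf p_l,s_l,l$, and put $R=\bigcup_lF_l$.

For each $\mathbf p\in\mathfrak P$, the set $R$ meets $s+E$ for all $s\in H$ and all return sets $E$. So $R$ is $\tau_{\mathbf p}$-dense in $H$. By Lemma 5(2), $R$ is infinite and $R-t$ is $\mathfrak P$-recurrent for all $t\in H$. Enumerate $R$ as $(r_n)$ without repetition. Since each $F_l$ is finite, $D_x(r_n)\to0$.

For $t\in H$, let $\pi_t(g)$ be multiplication by $u^x_g$ on $L^2(\Omega_t)$. Its kernel is $Z^\perp$ by (G2). It is rigid along $(r_n-t)$, because
$$\int_{\Omega_t}|u^x_{r_n-t}-1|\le D_x(r_n)\longrightarrow0.$$
Since $\Gamma$ is abelian, a nonzero finite-dimensional subrepresentation of $\pi_t$ would contain a common eigenvector. Every $u^x_g$ would be almost everywhere constant on the set where that eigenvector is nonzero. This contradicts (G1). So $\pi_t$ is weakly mixing. ∎

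### 5.4. Completion of the proof

Recall that $c\Gamma$ is finite exactly when $c\in m\mathbb Z$. Here $m\ne1$, because $\Gamma$ is infinite. Note also that $S=\Gamma$ satisfies the hypotheses of Theorem C, by Lemma 5(2).

**Part 2.** Take $H=\Gamma^\circ$, $Z=\widehat\Gamma$ and $\Lambda=\{z:|z|=1,\ z^m=1\}$. Thus $\Lambda$ is the whole circle if $m=0$.

The subgroup in $(*)$ is the annihilator of $cH$, so it is open exactly when $cH$ is finite. Since $H$ has finite index, this happens exactly when $c\Gamma$ is finite, that is, when $c\in m\mathbb Z$. In that case $z^c=1$ on $\Lambda$. So $(*)$ holds. Since $Z^\perp=0$, Proposition 7 and Lemma 1 give the result.

**Part 1.** If $m=0$, use the same data, for which $H=\Gamma$.

If $m\neq0$, then $\Gamma$ has finite exponent, and $\Gamma/p\Gamma$ is infinite for some prime $p$. Indeed, $a\Gamma/ap\Gamma$ is a quotient of $\Gamma/p\Gamma$, so otherwise $\Gamma/n\Gamma$ would be finite for every $n\geq 1$. Take $H=\Gamma$, let $Z$ be the dual of $\Gamma/p\Gamma$, and let $\Lambda$ be the group of $p$th roots of unity. For $p\nmid c$, the subgroup in $(*)$ is trivial. It is not open, because $Z$ is infinite and compact.

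In both cases Proposition 7 and Lemma 1 give recurrence and rigidity for all translates, with systems whose kernel is $Z^\perp\ne\Gamma$.

To rule out strong recurrence, fix $t\in\Gamma$ and $g\notin Z^\perp$. Let $T$ be the system just constructed that is rigid along $(r_n-t-g)$. Since $g\notin\ker T$, there is a set $A$ of positive measure with $A\cap T_g^{-1}A=\varnothing$. Then
$$\mu(A\cap T_{r_n-t}^{-1}A)\longrightarrow\mu(A\cap T_g^{-1}A)=0.$$

**Part 3.** The argument extends the obstruction in [Ac, §7.1]. Suppose a free system is rigid along $(r_n-t)$. Then it is rigid along $(m(r_n-t))$, which takes values in the finite group $m\Gamma$. Any value taken infinitely often acts trivially, so it is $0$. Hence $r_n-t\in\Gamma^\circ$ for all large $n$. This determines the coset $t+\Gamma^\circ$. ∎
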